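\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\win}{\mathrm{win}}

\begin{document}
\title{On Pointer Following in the Locker Game\\ with Empty Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the locker game, $n$ players search $b$ boxes for their own slips without communicating. Each opens a fixed fraction of the boxes, and the team wins if all of them succeed. For $b=2n$, the best known lower bound on the winning probability is $\exp(-n^{1/2+o(1)})$, due to Goyal and Saks, and it is not known whether the probability must tend to zero. With $m=\min\{n,b-n\}$, we give a strategy that wins with probability $\exp(-O(m^{1/3}\log m))$. We then prove that every pointer-following strategy wins with probability at most $\exp(-\Omega(m^{1/5}))$, even if its pointers are computed by arbitrary decision trees on the pattern of empty boxes. The probability still vanishes when each player follows up to $m^{1/4-\epsilon}$ adaptively chosen chains of pointers. For pointers that scan consecutive boxes, as ours and those of Goyal and Saks do, we show that the optimal exponent is exactly $1/3$. The construction also locates an item in a half-empty unsorted table with $O((n/S)^{3/2})$ probes on average, given an index of $O(S)$ words. Whether the winning probability vanishes for unrestricted strategies is not settled here.
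\end{abstract}

\section{Introduction and Literature Review}
Agents who cannot communicate may still correlate their outcomes by adapting to a shared random environment. The locker game, also called the 100 prisoners problem, is a well-known instance. Slips numbered $1,\dots,n$ are placed at random in $b\ge n$ boxes, player $i$ opens at most $\beta b$ boxes in search of slip $i$, and the team wins if every player succeeds. G\'al and Miltersen \cite{gal-miltersen} introduce the game, with half of the boxes empty, in their study of lower bounds for substring search. When no box is empty, a player can treat each slip as a pointer to the next box. For $\beta=1/2$ this wins with probability tending to $1-\log 2$, and Curtin and Warshauer \cite{curtin-warshauer} prove that no strategy does better.

An empty box points nowhere, and much less is known when $b>n$. In \cite{adi}, pointer following is adapted by giving fictitious labels to the empty boxes. In \cite{lodato}, several such strategies are compared by simulation. The exact optimum for one empty box and two inspections per player is found in \cite{kleiner-perry}. In \cite{avis-broadbent}, it is shown that quantum players win with certainty, and that classical players who recognize only their own slips win with exponentially small probability, already for $b=n$. Variants with an informed helper are treated in \cite{czumaj,mendlovic}.

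A related line of work concerns inverting a function on $n$ points with $S$ words of advice and $T$ queries. Up to logarithmic factors, Hellman \cite{hellman} achieves $T=n/S$ for permutations and $T=(n/S)^2$ for random functions, where the loss comes from chains that merge. The first bound is optimal \cite{yao}, and the second is optimal within a broad class of chain-based algorithms \cite{bbs}. In \cite{cgk}, inversion is related to substring search, and stronger unrestricted lower bounds are shown to imply new circuit lower bounds.

Closest to the present paper is the work of Goyal and Saks \cite{goyal-saks}. In their strategy a slip points to a starting box, from which the player scans forward until the number of slips seen catches up with its expectation. They obtain a winning probability of at least $\exp(-n^{1/2+o(1)})$, which refutes the exponential decay suggested in \cite{gal-miltersen}. They leave open whether some strategy wins with probability bounded away from zero when $b=2n$; see also \cite[Section 4.1]{avis-broadbent}. To our knowledge, their exponent has not been improved, and no vanishing upper bound has been proved for pointer following.

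\subsection{Main Contributions and Connections with the Literature}
Fix $\beta\in(0,1)$ and let $m=\min\{n,b-n\}$. We prove the following.
\begin{itemize}
\item[(1)] There is a strategy that wins with probability at least $\exp(-Cm^{1/3}\log m)$ (Theorem \ref{thm:ach}).
\item[(2)] If each player follows at most $k$ chains of pointers, drawn from $N$ arbitrary pointer rules, the team wins with probability at most $CN\exp(-c(m/k^4)^{1/5})$ (Theorem \ref{thm:conv}).
\item[(3)] For one chain and one rule that scans consecutive boxes, the best winning probability is $\exp(-m^{1/3+o(1)})$ (Theorem \ref{thm:scan} and Corollary \ref{cor:scan}).
\item[(4)] A half-empty unsorted table can be searched with $T=O((n/S)^{3/2})$ probes on average (Theorem \ref{thm:table}).
\end{itemize}
Result (1) lowers the exponent of \cite{goyal-saks} from $1/2$ to $1/3$ and replaces $n$ by $m$. Its pointer rule is essentially theirs, applied within blocks. The gain comes from charging a step its average cost, which is about the square root of its largest cost. Result (2) answers their question in the negative for pointer following, and (3) determines the exponent of the class to which their strategy belongs. Result (4) lies strictly between the two trade-offs of \cite{hellman}.

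Our converses do not cover all strategies. An unrestricted strategy corresponds to $k$ of order $b$, whereas (2) requires $k$ to be well below $m^{1/4}$.

\subsection{The Converse Approach}
We condition on the set of occupied boxes. The pointers are then fixed, and the slips can be revealed in uniformly random order as they are read, in the spirit of \cite{curtin-warshauer}. If chains are short, many players finish before their own slips are revealed, and each of them fails with constant conditional probability.

It remains to rule out a long chain that neither merges with itself nor exhausts the budget. For this we compare the game with one in which a few slips are missing. There, the pointers outnumber the occupied boxes and must collide. A player who leaves a constant fraction of the boxes closed can hardly tell the two situations apart, so collisions are likely in the true game as well.

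Section \ref{sec:ach} defines the model and proves (1). Sections \ref{sec:conv} and \ref{sec:scan} contain (2) and (3). Section \ref{sec:ex} gives two examples, the second of which is (4), and Section \ref{sec:conc} lists open questions.

We write $[n]=\{1,\dots,n\}$, and $\Bin(w,p)$ for a binomial random variable. Logarithms are natural. The positive constants $c$, $C$ and $m_0$ depend only on $\beta$ and may change from line to line. The standard estimates (F1)--(F4) that we use are stated in Appendix \ref{app:facts}.

\section{Pointer Strategies and an Achievable Winning Probability}\label{sec:ach}
The placement is a uniformly random injection $\sigma:[n]\to[b]$, with slip $j$ in box $\sigma(j)$. We also refer to $j$ as a \emph{label}. Let
\[
X=\sigma([n]),\qquad \bar n=b-n,\qquad m=\min\{n,\bar n\},\qquad p=n/b ,
\]
and assume $m\ge1$. Note that $m/2\le bp(1-p)\le m$. Each player opens at most $\beta b$ distinct boxes, adaptively. Player $i$ succeeds if box $\sigma(i)$ is among them, and $\win$ is the event that all players succeed. A randomized strategy is a mixture of deterministic ones, so we consider only the latter.

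\begin{definition}\label{def:rule}
A \emph{pointer rule} is a family of decision trees $T_1,\dots,T_n$ whose queries ask whether a box is occupied. On a set $X\subseteq[b]$ of occupied boxes, $T_j$ opens a set $R_j(X)$ and returns a \emph{target} $\phi_j(X)$, which is either a box in $R_j(X)\cap X$ or the symbol $\bot$. The rule is \emph{scanning} if there are fixed boxes $h_1,\dots,h_n$, called \emph{homes}, such that $R_j(X)$ contains an arc of the cycle $\mathbb Z/b\mathbb Z$ joining $h_j$ and $\phi_j(X)$ whenever $\phi_j(X)\ne\bot$.
\end{definition}

We take the trees to be defined for sets $X$ of every size. This loses nothing, since a tree may return $\bot$ once its answers are inconsistent with $|X|=n$.

\begin{definition}\label{def:strategy}
A \emph{chain} of a pointer rule starts from a label $j_0$. For $a=0,1,\dots$, the player runs $T_{j_a}$ and \emph{reads} the slip $j_{a+1}$ in its target. The chain ends at $\bot$, at the first repetition among $j_0,j_1,\dots$, or earlier if the player chooses.

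In a \emph{$(k,N)$-pointer strategy}, the team fixes $N$ pointer rules. Within the budget, each player follows at most $k$ chains and may also test any boxes for occupancy. All choices, including the rule and the starting label of each chain, may depend on the player's own label, the occupancies seen and the slips read. A \emph{scanning strategy} is a $(1,1)$-pointer strategy whose rule is scanning.
\end{definition}

A player succeeds if his slip lies in any box that he opens, whether or not that box is a target. Thus the upper bounds below also account for slips found by accident.

\begin{theorem}[Achievability]\label{thm:ach}
For $m\ge m_0$, there is a scanning strategy with
\[
P(\win)\ge\exp\big(-Cm^{1/3}\log m\big).
\]
\end{theorem}

We first describe a rule for one block of $w$ consecutive boxes, numbered $1,\dots,w$, to which $r\in[w]$ labels are allotted. The $a$th label has home $\lfloor (a-1)w/r\rfloor+1$. These homes are distinct, and $\lceil xr/w\rceil$ of them lie in $[x]$. Go through the boxes in order. At each one, write an opening bracket if it is a home, and then a closing bracket if it is occupied. Match the brackets in the usual way.

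The tree of a label scans to the right from its home until its bracket closes, and returns the box where this happens. If it reaches the end of the block first, it opens the whole block. When the block has exactly $r$ occupied boxes, there are equally many unmatched brackets of the two kinds, and the tree of the $a$th unmatched opening bracket returns the box of the $a$th unmatched closing bracket. Otherwise it returns $\bot$. We call this scanning rule the \emph{bracket rule}.

\begin{lemma}\label{lem:block}
Suppose that the occupied boxes form a uniformly random $r$-subset of the block, and let $\mu=\min\{r,w-r\}$. Then the bracket rule maps the $r$ labels bijectively to the occupied boxes, and
\[
\E\sum_j|R_j|\le w\big(4+12\sqrt\mu\big).
\]
\end{lemma}
\begin{IEEEproof}
The map is bijective by construction. For $0\le x\le w$, let
\[
H(x)=\lceil xr/w\rceil-|X\cap[x]|,\qquad H^*=\max_x|H(x)|.
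\]
The number of brackets that are open after box $x$ is $H(x)-\min_{y\le x}H(y)\le 2H^*$. Since $H(w)=0$, at most $H^*$ brackets never close. A tree opens box $x$ only if its home is $x$, its bracket is open after box $x-1$, or its bracket never closes. Hence
\begin{equation}
\sum_j|R_j|\le w(3H^*+1).\label{eq:area}
\end{equation}
Let $Y(x)=|X\cap[x]|-xr/w$, so that $H^*\le 1+\max_x|Y(x)|$. The fraction of occupied boxes among the last $w-x$ is a martingale in $x$, and it equals $r/w-Y(x)/(w-x)$. With $x_0=\lfloor w/2\rfloor$, Doob's inequality gives
\[
\E\max_{x\le x_0}Y(x)^2\le\frac{4w^2}{(w-x_0)^2}\,\E Y(x_0)^2\le16\,x_0\,\frac rw\Big(1-\frac rw\Big)\le8\mu .
\]
By reflection, the same bound holds for $x\ge w-x_0$. Therefore $\E H^*\le1+4\sqrt\mu$, and (\ref{eq:area}) proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
Let $B=\lceil m^{1/3}\rceil$.

\textbf{\textit{Strategy.}} Write $n=\sum_{t=1}^Bn_t$ and $\bar n=\sum_{t=1}^B\bar n_t$, where $n_t$ and $\bar n_t$ are roundings of $n/B$ and $\bar n/B$. Split the boxes into consecutive blocks of sizes $w_t=n_t+\bar n_t$, so that $b/(2B)\le w_t\le 2b/B$. Allot $n_t$ labels to block $t$, and use the bracket rule in every block. Player $i$ follows the chain that starts from $i$, for as long as the budget allows.

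\textbf{\textit{Balanced Blocks.}} Call $X$ \emph{balanced} if block $t$ has $n_t$ occupied boxes for every $t$. Then
\begin{equation}
P(X\text{ is balanced})=\frac{\prod_tP(\Bin(w_t,p)=n_t)}{P(\Bin(b,p)=n)}\ge\prod_tP(\Bin(w_t,p)=n_t).\label{eq:bal}
\end{equation}
Let $p_t=n_t/w_t$. The $t$th factor equals $P(\Bin(w_t,p_t)=n_t)\,e^{-w_td(p_t\|p)}$, where $d$ is the binary relative entropy. We have
\[
|n_t-pw_t|=\big|(1-p)(n_t-n/B)-p(\bar n_t-\bar n/B)\big|\le1
\]
and $w_tp(1-p)\ge m/(4B)\ge1/4$. Consequently,
\[
w_t\,d(p_t\|p)\le\frac{(n_t-pw_t)^2}{w_tp(1-p)}\le4 .
\]
By (F2), every factor in (\ref{eq:bal}) is at least $e^{-4}(8m)^{-1/2}$.

Given that $X$ is balanced, Lemma \ref{lem:block} applies in every block with $\mu\le2m/B\le2B^2$. Thus the conditional mean of $\sum_{j\in[n]}|R_j|$ is at most $21bB$. Call $X$ \emph{good} if it is balanced and
\begin{equation}
\sum_{j\in[n]}|R_j(X)|\le42bB.\label{eq:good}
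\end{equation}
By Markov's inequality, $P(X\text{ is good})\ge\exp(-CB\log m)$.

\textbf{\textit{Short Cycles.}} Fix a good $X$. The map $g(j)=\sigma^{-1}(\phi_j(X))$ is then a uniformly random permutation of $[n]$. The chain of player $i$ runs through the cycle of $g$ containing $i$ and ends by reading slip $i$. Let $L=\lfloor\beta n/(200B)\rfloor$. For large $m$ we have $L\ge1$ and $n/L\le400B/\beta$.

While more than $L$ labels remain, choose one of them uniformly at random and remove its cycle. If $n'$ labels remain, the length of this cycle is uniform on $[n']$, so it lies in $(L/2,L]$ with probability at least $L/(2n)$. Let $G$ be the event that this happens at every removal. On $G$ there are at most $2n/L$ removals, whence
\[
P(G\mid X)\ge\big(L/(2n)\big)^{2n/L}\ge\exp(-CB\log m).
\]
On $G$, the removed cycles and the remainder partition $[n]$ into at most $2n/L+1$ parts. Each part is invariant under $g$ and has at most $L$ elements. The procedure is symmetric in the labels. Hence, given the sizes of the parts, each part is a uniformly random set of its size.

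\textbf{\textit{Budget Analysis.}} Let $a_j=|R_j(X)|B/(2b)\in[0,1]$. For a part $\Lambda$, inequality (\ref{eq:good}) shows that $\sum_{j\in\Lambda}a_j$ has mean at most $21B^2L/n\le0.105\beta B$. Using (F1) and the bound $e^a\le1+(e-1)a$ on $[0,1]$, we get
\[
P\Big(\sum_{j\in\Lambda}|R_j|>\beta b\ \Big|\ X,G\Big)\le\exp\Big(0.105(e-1)\beta B-\frac{\beta B}2\Big)\le e^{-\beta B/4}.
\]
There are at most $CB$ parts. For large $m$, it follows that with conditional probability at least $1/2$ no part exceeds the budget, and then the team wins. Multiplying the three probabilities proves the theorem.
\end{IEEEproof}

\begin{remark}\label{rem:why}
For $b=2n$, balancing $B$ blocks costs about $e^{-B}$ in probability, up to logarithms in the exponent. If a step opens $\ell$ boxes, making the cycles short enough costs about $e^{-\ell}$. The worst-case value $\ell=n/B$ leads to the exponent $1/2$, and the average value $\ell=\sqrt{n/B}$ leads to $1/3$. The gap reflects the heavy tail of bracket matching, which is familiar from the matching of point processes on the line \cite{hpps}.
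\end{remark}

\section{Converse for Arbitrary Pointer Rules}\label{sec:conv}
We now place no restriction on the decision trees.

\begin{theorem}[Converse for pointer strategies]\label{thm:conv}
Every $(k,N)$-pointer strategy satisfies
\[
P(\win)\le CN\exp\big(-c\,(m/k^4)^{1/5}\big).
\]
\end{theorem}

The next definition describes the sets of labels that can occur along one chain.

\begin{definition}\label{def:free}
Given a pointer rule and a set $X\subseteq[b]$, a set $\Lambda\subseteq[n]$ is \emph{free} if the targets $\phi_j(X)$, $j\in\Lambda$, are distinct boxes, none of them $\bot$, and $\big|\bigcup_{j\in\Lambda}R_j(X)\big|\le\beta b$.
\end{definition}

Every subset of a free set is free. Let $\Lambda_q$ contain each label independently with probability $q$. For a given strategy, let $\pi_q(X)$ be the probability that $\Lambda_q$ is free at $X$ for at least one of its $N$ rules. We first show that the team is unlikely to win when $\pi_q(X)$ is small.

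\begin{lemma}\label{lem:lazy}
For every $(k,N)$-pointer strategy and every $q\in[1/n,1]$,
\[
P(\win)\le P\big(\pi_q(X)>1/16\big)+C\exp\big(-c/(kq)\big).
\]
\end{lemma}
\begin{IEEEproof}
Let
\[
\epsilon=\frac{1-\beta}{16},\qquad M=\Big\lfloor\frac\epsilon q\Big\rfloor,\qquad K=\Big\lfloor\frac M{2k}\Big\rfloor .
\]
If $K=0$, then $1/(kq)$ is bounded and the claim holds for large $C$. Otherwise $\epsilon/(8kq)\le K\le\epsilon n$.

Given $X$, we generate the placement as follows. Give the labels independent uniform \emph{times} in $(0,1)$. Run players $1,\dots,K$ in turn, letting a player continue after an accidental find. Whenever a box is read for the first time, assign to it the unassigned label of smallest time. After the $K$ runs, place the remaining labels uniformly at random in the remaining occupied boxes. Each new reading yields a uniformly random unassigned label, so the placement has the correct law. The runs do not depend on the final placing step.

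The labels assigned during one chain are consecutive in the order of times, and we call them a \emph{stretch}. We claim that a stretch without its last label is free for the rule of its chain. Indeed, write the chain as $j_0,\dots,j_s$, truncated at the last label of the stretch. The labels $j_1,\dots,j_{s-1}$ are distinct because the chain had not ended, and $j_s$ differs from them because it is newly assigned. Hence the targets of $j_0,\dots,j_{s-1}$ are distinct boxes. One player ran all these trees, so together they open at most $\beta b$ boxes. This proves the claim.

For $l\in[M]$, let $W_l$ be the set of labels with time in $((l-1)q,lq]$. Each $W_l$ is distributed as $\Lambda_q$. Let $E_1$ be the event that some label with time greater than $\epsilon$ is read. On $E_1$, the stretches cover $W_1,\dots,W_M$. A nonempty $W_l$ that contains the last label of no stretch lies inside one stretch. There are at most $kK\le M/2$ stretches, so at least $M/2$ of the sets $W_l$ are free for some rule. By (F4) and a union bound, for every $X$ with $\pi_q(X)\le1/16$,
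\[
P(E_1\mid X)\le2^M\,16^{-M/2}=2^{-M}.
\]

We discard three more events. Let $E_2$ be the event that more than $2\epsilon n$ labels have time at most $\epsilon$. Let $E_3$ be the event that at least $K/2$ of the labels $1,\dots,K$ have time at most $\epsilon$. Let $E_4$ be the event that one of the $K$ players opens more than $(\beta+\epsilon)n$ occupied boxes. By (F1),
\[
P(E_2)\le e^{-2\epsilon^2n},\qquad P(E_4)\le Ke^{-2\epsilon^2n},
\]
and clearly $P(E_3)\le2^K\epsilon^{K/2}\le2^{-K}$.

Suppose that none of $E_1,\dots,E_4$ occurs. Then at least $K/2$ of the $K$ players have unassigned labels, and at least $(1-2\epsilon)n$ occupied boxes are unassigned. Place the labels of these players one at a time. Given the earlier ones, each falls in a box opened by its owner with probability at most
\[
\frac{(\beta+\epsilon)n}{(1-2\epsilon)n-K}\le\frac{1-15\epsilon}{1-3\epsilon}\le1-12\epsilon .
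\]
Altogether,
\[
P(\win)\le P\big(\pi_q(X)>1/16\big)+2^{-M}+2^{-K}+(K+1)e^{-2\epsilon^2n}+(1-12\epsilon)^{K/2}.
\]
The lemma follows from $M\ge K$ and $\epsilon/(8kq)\le K\le\epsilon n$.
\end{IEEEproof}

We next show that large free sets are rare, whatever the rule.

\begin{lemma}\label{lem:thin}
For one pointer rule, every $q\in(0,1]$, and $\Lambda_q$ independent of $X$,
\[
P(\Lambda_q\text{ is free at }X)\le C\exp(-cq^4m).
\]
\end{lemma}
\begin{IEEEproof}
First fix any $X'\subseteq[b]$, and suppose that the targets $\phi_j(X')$ occupy $v$ distinct boxes. If $d\ge1$ labels share a box as their target, the probability that $\Lambda_q$ contains at most one of them is
\[
(1-q)^{d-1}\big(1+(d-1)q\big)\le(1-q^2)^{d-1}.
\]
A label with target $\bot$ is absent from $\Lambda_q$ with probability $1-q\le1-q^2$. Multiplying these bounds gives
\begin{equation}
P(\Lambda_q\text{ is free at }X')\le e^{-q^2(n-v)}.\label{eq:coll}
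\end{equation}

Let $t=\lfloor(1-\beta)q^2m/12\rfloor$. If $t=0$, then $q^4m$ is bounded and there is nothing to prove. So assume $t\ge1$, which gives $t\ge(1-\beta)q^2m/24$. Let $X^-$ be a uniformly random set of $n-t$ boxes. At $X^-$ we have $v\le n-t$, and hence
\begin{equation}
P(\Lambda_q\text{ is free at }X^-)\le e^{-q^2t}.\label{eq:minus}
\end{equation}

We now compare $X$ with $X^-$. Fix $\Lambda$ and let $s=\lfloor\beta b\rfloor$. Run the trees $T_j$, $j\in\Lambda$, in turn, and stop if an $(s+1)$st distinct box is requested. If fewer than $s$ boxes were opened, open further ones in a fixed order until there are $s$. The resulting transcript $\tau$ determines whether $\Lambda$ is free.

Let $\rho=(b-s)/b\ge1-\beta$. For a transcript that is possible under $X$, let $A$ and $Z$ be the numbers of occupied and empty boxes that it leaves closed. Then $A=\rho n+\Delta$ and $Z=\rho\bar n-\Delta$ for some $\Delta$. Applying (F1) to the occupied boxes or to the empty ones, whichever are fewer, we get
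\begin{equation}
P(|\Delta|>t)\le2e^{-2t^2/m}.\label{eq:delta}
\end{equation}
Suppose that $|\Delta|\le t$. Since $4t\le\rho m$, we have $A\ge t$, and the probabilities of $\tau$ under $X$ and $X^-$ satisfy
\begin{align}
\frac{P_X(\tau)}{P_{X^-}(\tau)}
&=\frac{\binom{A+Z}{A}\big/\binom bn}{\binom{A+Z}{A-t}\big/\binom b{n-t}}
=\prod_{i=0}^{t-1}\frac{n-i}{A-i}\cdot\frac{Z+t-i}{\bar n+t-i}\nonumber\\
&\le\left(\frac{1+2t/(\rho\bar n)}{1-2t/(\rho n)}\right)^{t}
\overset{(i)}{\le}\exp\Big(\frac{6t^2}{\rho m}\Big)
\overset{(ii)}{\le}e^{q^2t/2}.\label{eq:lr}
\end{align}
Here $(i)$ uses $(1+u)/(1-u)\le e^{3u}$ for $u=2t/(\rho m)\le1/2$, and $(ii)$ uses the choice of $t$. Sum (\ref{eq:lr}) over the transcripts on which $\Lambda$ is free and $|\Delta|\le t$, and then average over $\Lambda$. Together with (\ref{eq:minus}) and (\ref{eq:delta}), this gives
\[
P(\Lambda_q\text{ is free at }X)\le e^{-q^2t/2}+2e^{-2t^2/m}\le3e^{-cq^4m}.
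\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:conv}]
We may assume $k^4\le m$, since otherwise the bound is trivial. Let $q=(km)^{-1/5}\in[1/n,1]$. By Lemma \ref{lem:thin}, a union bound over the rules and Markov's inequality,
\[
P\big(\pi_q(X)>1/16\big)\le CN\exp(-cq^4m).
\]
Since $q^4m=1/(kq)=(m/k^4)^{1/5}$, Lemma \ref{lem:lazy} completes the proof.
\end{IEEEproof}

\begin{remark}
The empty boxes enter through (\ref{eq:lr}). If $b=n$, one empty box reveals that a slip is missing, and the comparison with $X^-$ fails. It has to fail there, since pointer following then wins with constant probability.
\end{remark}

\begin{remark}\label{rem:all}
Every strategy is a $(b,b)$-pointer strategy. For each box $x$, take the rule whose trees all open $x$ and return it if it is occupied; a one-step chain of this rule reads box $x$. Thus $k$ interpolates between plain pointer following and the unrestricted game. Theorem \ref{thm:conv} gives a vanishing probability when $k\le m^{1/4-\epsilon}$ for a fixed $\epsilon>0$ and $N$ is polynomial in $m$.
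\end{remark}

\section{Converse for Scanning Rules}\label{sec:scan}
For a scanning rule, a local surplus of homes over occupied boxes must either cause collisions or be carried away by scans that cross the neighboring boxes. This observation replaces Lemma \ref{lem:thin} and yields the exponent of Theorem \ref{thm:ach}.

\begin{theorem}[Converse for scanning strategies]\label{thm:scan}
For $m\ge m_0$, every scanning strategy satisfies $P(\win)\le\exp(-cm^{1/3})$.
\end{theorem}

The proof is in Appendix \ref{app:scan}. Theorems \ref{thm:ach} and \ref{thm:scan} together give the following.

\begin{corollary}\label{cor:scan}
Let $P_{\rm scan}$ be the largest winning probability of a scanning strategy. For $m\ge m_0$,
\[
c\,m^{1/3}\le\log\frac1{P_{\rm scan}}\le C\,m^{1/3}\log m .
\]
\end{corollary}

\section{Examples}\label{sec:ex}
The first example specializes the bounds to two regimes of the game. The second turns Lemma \ref{lem:block} into a time--space trade-off.

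\subsection{Half-Empty and Nearly Full Rooms}
Take $b=2n$ and $\beta=1/2$. The optimal winning probability over all strategies is at least $\exp(-Cn^{1/3}\log n)$. The same bound holds in the version of \cite{gal-miltersen} in which the slips are colored and each player must name the color of his own. On the other hand, suppose that each player has a private pointer rule and follows $n^{1/5}$ chains. Theorem \ref{thm:conv} bounds the winning probability by $Cn\exp(-cn^{1/25})$.

Now let $\bar n\le n$. All three bounds then depend on $\bar n$ alone. For a fixed $\bar n\ge m_0$, pointer following wins with probability bounded away from zero as $n\to\infty$. For fixed $k$ and $N$, the probability tends to zero whenever $\bar n\to\infty$, however slowly.

\subsection{Searching an Unsorted Table with Gaps}
Regard $\sigma$ as a table of $b$ cells holding the items $1,\dots,n$. An index is computed from $\sigma$ in advance and may be read freely. Given $i$, we want to find $\sigma(i)$ with few probes of the table.

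\begin{theorem}\label{thm:table}
For every integer $S\in[m]$, there is an index of $O(S\log b)$ bits with which every item is found. The number of probes, averaged over the placement and the item, is at most $56\,(b/S)\sqrt{m/S}$.
\end{theorem}
\begin{IEEEproof}
Split the table into $S$ blocks of sizes $w_t\le2b/S$, and store the number $r_t$ of items in each. Allot the labels to the blocks in order, $r_t$ of them to block $t$, and use the bracket rule. Given the counts, Lemma \ref{lem:block} applies in every nonempty block. The numbers $\mu_t=\min\{r_t,w_t-r_t\}$ sum to at most $m$. Hence, by the Cauchy--Schwarz inequality,
\[
\E\sum_j|R_j|\le4b+\frac{24b}S\sum_t\sqrt{\mu_t}\le28\,b\sqrt{m/S}.
\]
We invert the permutation $g(j)=\sigma^{-1}(\phi_j(X))$ by the method of \cite{hellman}. Let $L=\lceil n/S\rceil$. Cut every cycle longer than $L$ into as few segments of at most $L$ labels as possible, and mark the first label of each segment. There are at most $2S$ marks. Store each of them together with the preceding mark on its cycle.

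To find $i$, iterate $g$ from $i$ until either slip $i$ is read or the current label is marked. In the second case, jump to the preceding mark and iterate until slip $i$ is read. This runs only the trees of one segment or one uncut cycle, and each of these serves at most $L$ items. The average number of probes is therefore at most $(L/n)\,\E\sum_j|R_j|$, and $L/n\le2/S$.
\end{IEEEproof}

For $b=2n$, this gives $T=O((n/S)^{3/2})$. Reading a whole block at every step would give $(n/S)^2$, which is also Hellman's trade-off for random functions.

\section{Conclusion and Remarks}\label{sec:conc}
We have improved the achievable exponent in the locker game with empty boxes from $1/2$ to $1/3$, and shown that $1/3$ is exact for scanning strategies. We have also shown that no pointer rule driven by the pattern of empty boxes keeps the winning probability bounded away from zero as $m\to\infty$.

Three questions remain. The main one is that of Goyal and Saks for unrestricted strategies. Lemma \ref{lem:lazy} does not reach it, because a player who acts on every slip he sees already reveals a constant fraction of the placement. The second is the exponent for arbitrary $(1,1)$-pointer strategies, which lies between $1/5$ and $1/3$. The third is the logarithmic factor in Corollary \ref{cor:scan}.

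\appendices
\section{Standard Estimates}\label{app:facts}
\begin{itemize}
\item[(F1)] Let $U$ be the sum of $d$ values drawn without replacement from a finite population in $[0,1]$. For every convex $f$, the mean $\E f(U)$ is at most its value for draws with replacement. Each of $P(U\ge\E U+t)$ and $P(U\le\E U-t)$ is at most $e^{-2t^2/d}$, and the same tail bounds hold for sums of $d$ independent variables in $[0,1]$ \cite{hoeffding}.

If exactly $s$ boxes are opened adaptively, each new box is occupied with probability equal to the current fraction of occupied closed boxes. The number of occupied boxes found therefore has the same law as for a fixed set of $s$ boxes. The tail bounds apply to it with $d=n$, and also with $d=\bar n$.

\item[(F2)] For integers $0<r<w$, we have $P(\Bin(w,r/w)=r)\ge(8\min\{r,w-r\})^{-1/2}$ \cite[Lemma 17.5.1]{cover}.

\item[(F3)] For all $r$, we have $P(\Bin(d,p)=r)\le(dp(1-p))^{-1/2}$. This follows by Fourier inversion from the bound $|1-p+pe^{i\omega}|\le\exp(-2p(1-p)\omega^2/\pi^2)$ for $|\omega|\le\pi$.

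\item[(F4)] Put each label independently into at most one of the sets $W_1,\dots,W_M$. If a family $\mathcal F$ of sets is closed under taking subsets, then for every $J\subseteq[M]$,
\[
P(W_l\in\mathcal F\text{ for all }l\in J)\le\prod_{l\in J}P(W_l\in\mathcal F).
\]
This holds because the indicators of the events $\{j\in W_l\}$ are negatively associated \cite{dubhashi-ranjan}.
\end{itemize}

\section{Proof of Theorem \ref{thm:scan}}\label{app:scan}
Choose constants $\theta>0$ and $\lambda\ge2$ such that
\begin{equation}
4\theta+24\sqrt\theta+e^{-\lambda}\le\frac{1-\beta}{16}.\label{eq:theta}
\end{equation}
Let $B=\lceil m^{1/3}\rceil$, $\kappa=\theta B$ and $q=\lambda/\kappa$. For large $m$ we have $q\in[1/n,1]$. Partition $[b]$ into $B$ intervals with lengths between $b/(2B)$ and $2b/B$. Define
\[
D(x)=|\{j:h_j\le x\}|-|X\cap[x]|.
\]
For an interval $I$ of the partition, let $V_I$ be the fraction of pairs $(x,y)\in I^2$ with $|D(x)-D(y)|\le3\kappa$. Call $X$ \emph{rough} if $\sum_IV_I\le140\,\theta B$.

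\begin{lemma}\label{lem:rough}
For large $m$, $P(X\text{ is not rough})\le\sqrt{8m}\,e^{-2\theta^2B}$.
\end{lemma}
\begin{IEEEproof}
Suppose first that the boxes are occupied independently with probability $p$. Since $V_I$ depends only on $X\cap I$, the variables $V_I$ are independent. If $y-x=d\ge1$, then $D(y)-D(x)$ is a constant minus a $\Bin(d,p)$ variable. For an interval of length $w$, (F3) therefore gives
\[
\E V_I\le\frac1w+\frac2w\sum_{d=1}^w\frac{6\kappa+1}{\sqrt{dp(1-p)}}\le\frac1w+\frac{4(6\kappa+1)}{\sqrt{wp(1-p)}}.
\]
We have $wp(1-p)\ge m/(4B)\ge B^2/32$, so $\E V_I\le139\,\theta$ for large $m$. By (F1), $X$ fails to be rough with probability at most $e^{-2\theta^2B}$. Conditioning on $|X|=n$ gives the law of the game, and by (F2) it multiplies this bound by at most $\sqrt{8m}$.
\end{IEEEproof}

\begin{lemma}\label{lem:load}
If $|X|=n$ and $X$ is rough, then $\pi_q(X)\le1/16$.
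\end{lemma}
\begin{IEEEproof}
Match every box that is a target with one label that points to it. Let $u$ be the number of unmatched labels, which is also the number of unmatched occupied boxes. If $u\ge\theta\kappa B$, then (\ref{eq:coll}) gives
\[
\pi_q(X)\le e^{-q^2u}\le e^{-\lambda^2}\le1/16 .
\]

Assume now that $u<\theta\kappa B$. Let $u_I$ be the number of unmatched labels with home in $I$ plus the number of unmatched occupied boxes in $I$. Since $\sum_Iu_I=2u$, at most $2\theta B$ intervals have $u_I>\kappa$. Let $\ell(x)=|\{j:x\in R_j(X)\}|$, and call $x$ \emph{light} if $\ell(x)\le\kappa$.

Take $x<y$ in $I$. The difference $D(y)-D(x)$ is the number of labels with home in $(x,y]$ minus the number of occupied boxes there. A matched pair contributes to it only if exactly one of $h_j$ and $\phi_j(X)$ lies in $(x,y]$. In that case every arc joining them contains $x$ or $y$. Since the rule is scanning,
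\[
|D(y)-D(x)|\le\ell(x)+\ell(y)+u_I .
\]
If $u_I\le\kappa$, every pair of light boxes in $I$ is thus counted by $V_I$, and the fraction of light boxes in $I$ is at most $\sqrt{V_I}$. By the Cauchy--Schwarz inequality, the total number of light boxes is at most
\[
\frac{2b}B\Big(2\theta B+\sum_I\sqrt{V_I}\Big)\le b\big(4\theta+24\sqrt\theta\big).
\]
A box that is not light lies outside $\bigcup_{j\in\Lambda_q}R_j(X)$ with probability at most $(1-q)^\kappa\le e^{-\lambda}$. By (\ref{eq:theta}), the expected number of boxes outside this union is at most $(1-\beta)b/16$. If $\Lambda_q$ is free, there are at least $(1-\beta)b$ such boxes. Markov's inequality gives $\pi_q(X)\le1/16$.
\end{IEEEproof}

Combining Lemmas \ref{lem:rough} and \ref{lem:load} with Lemma \ref{lem:lazy} for $k=1$, we obtain
\[
P(\win)\le\sqrt{8m}\,e^{-2\theta^2B}+Ce^{-c\theta B/\lambda}.
\]
For large $m$ this is at most $\exp(-cm^{1/3})$, which proves Theorem \ref{thm:scan}.

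\end{document}
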